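\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cF}{\mathcal F}\newcommand{\cW}{\mathcal W}
\newcommand{\cK}{\mathcal K}\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}\newcommand{\cD}{\mathcal D}
\newcommand{\LL}{\mathbb L}\newcommand{\vt}{\vartheta}
\newcommand{\p}{\partial}\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Im}{\operatorname{Im}}\renewcommand{\Re}{\operatorname{Re}}

\title{TBA for non-perturbative moduli spaces at strong coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Instanton corrections to the moduli spaces of compactified $\mathcal N=2$ theories obey equations of Thermodynamic Bethe Ansatz, with Wilson lines as imaginary chemical potentials. We show that the whole instanton part of the K\"ahler potential is the critical value of a Yang--Yang functional whose kernel is shifted by a constant. We use this to find the strong coupling limit of the free energy, at arbitrary chemical potentials, for the curves $y^2=P(z)$ of degree $2g+1$ in any chamber. Along every branch of solutions the limit exists and takes one of $g+1$ values, fixed by the $(2,2g+3)$ minimal model. All these values occur. The number of solutions grows without bound, and on the solution with the largest Yang--Yang functional the chemical potentials are completely screened.
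\end{abstract}

\section{Introduction}

Thermodynamic Bethe Ansatz (TBA) \cite{Zam} can often be solved just where iterations fail. At high temperature the pseudo-energies develop a plateau and the free energy reduces to a sum of dilogarithms. Equations of this type also describe the moduli space of 4d $\mathcal N=2$ gauge theory on a circle \cite{GMN1}, the D-instanton corrected hypermultiplet moduli space \cite{APSV}, and minimal surfaces in anti-de Sitter space \cite{AGM,AMSV,HISS}. In the first two problems high temperature means small radius or strong string coupling, where few other tools are available.

The dictionary for these two problems is due to Alexandrov and Roche \cite{AR}. They identified the instanton part of the contact potential with the free energy, and they found the Yang--Yang functional among the instanton terms of the K\"ahler potential. Two questions remained. First, the K\"ahler potential contained another instanton term, with no TBA interpretation. Second, the strong coupling limit could not be taken. The kernel does not decay and the chemical potentials are arbitrary, so the plateau argument breaks down already for two mutually non-local charges.

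Since then the free energy has been interpreted as a supersymmetric index and related to the norm of the Higgs field \cite{AMNP}. Potentials for hyperk\"ahler metrics have been obtained as critical values of twistor actions in other settings \cite{AP,AMS}. The high temperature limit is known for vanishing chemical potentials \cite{AMSV,HISS}, for twists by flavour symmetries \cite{AGM}, and for some discrete twists, which are an old way to reach excited states \cite{Mar,Fen}. The conformal limit of the equations themselves was studied in \cite{Gai}, mainly at vanishing Wilson lines. On the geometric side, Fredrickson and Neitzke \cite{FN} computed the norm of the Higgs field at the circle fixed points of wild Hitchin systems and found central charges of minimal models (see also \cite{FLT}). To our knowledge, the limit of the free energy at generic Wilson lines has not been found.

In this paper we answer the first question for any finite spectrum. The answer reduces TBA to a critical point problem in finitely many variables. We then answer the second question for the Argyres--Douglas theories $(A_1,A_{2g})$ in any chamber, a family which includes the two-charge system of \cite{AR} with unit multiplicities. The results are the following.
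\begin{itemize}
\item At fixed holomorphic coordinates the free energy is analytic for all couplings and tends to one of $g+1$ numbers $\cF_m$. The number is selected by the position of the point relative to the theta divisor.
\item At fixed chemical potentials, which is a different limit, the free energy along every branch of solutions converges to one of the same numbers.
\item For any chemical potentials the number of solutions grows without bound. On the solution with the largest Yang--Yang functional the free energy tends to $\cF_0$, whatever the chemical potentials are.
\end{itemize}
Solutions at finite coupling are understood by analytic continuation, so that the integral equations may acquire source terms as in \cite{DT}. The precise definition is given in section \ref{s:cont}.

In section \ref{s:YY} we derive the exact relation between the two potentials and TBA. In section \ref{s:fin} we continue it to finite coupling with the help of the Hitchin system. The strong coupling limit is the subject of section \ref{s:strong}, and section \ref{s:disc} lists what remains open. Appendices \ref{a:harm} and \ref{a:WKB} contain the analytic details, and appendix \ref{a:ex} treats the two-charge example.

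\section{Moduli space potentials and TBA}
\label{s:YY}

\subsection{The equations}

Let $\Gamma$ be the lattice of charges $\gamma=(q_\Lambda,p^\Lambda)$, with pairing $\langle\gamma,\gamma'\rangle=q_\Lambda p'^\Lambda-p^\Lambda q'_\Lambda$ and central charge $Z_\gamma=q_\Lambda X^\Lambda-p^\Lambda F_\Lambda(X)$. We take a finite set of charges $\gamma_a$ with multiplicities $n_a$ and signs $\sigma_a$, invariant under $\gamma\to-\gamma$. The phases $\psi_a=\arg Z_{\gamma_a}$ of mutually non-local charges are assumed to be distinct. The equations read
\begin{equation}\label{TBA}
\begin{gathered}
x_\gamma(\xi)=x^{\rm sf}_\gamma(\xi)+\frac{i}{4\pi}\sum_b n_b\langle\gamma,\gamma_b\rangle\int_{\ell_b}\frac{d\xi'}{\xi'}\,\frac{\xi+\xi'}{\xi-\xi'}\,L_b(\xi'),\\
x^{\rm sf}_\gamma=i\vt_\gamma+R\,(Z_\gamma/\xi+\xi\bar Z_\gamma),\qquad L_a=\log(1-\sigma_ae^{-x_a}).
\end{gathered}
\end{equation}
Here $x_a=x_{\gamma_a}$, the ray $\ell_a$ is $\xi=e^{i\psi_a+\theta}$, $\theta\in\mathbb R$, and $\vt\in\Gamma^*_{\mathbb R}$ is the vector of chemical potentials. In the notation of \cite{AR}, $x=2\pi i\,\Xi$, $\xi=-i\zeta$, $R=2\pi\mathcal R$ and $\vt=2\pi\Theta$, and we have restored the quadratic refinement $\sigma_a$. Strong coupling means $R\to0$.

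The kernels are bounded on the rays. Hence for large $R$ the right-hand side is a contraction on the ball $\sup|x_a-x_a^{\rm sf}|\le1$. We call its fixed point the weak coupling solution. It is real-analytic in $R,\vt$ and satisfies
\begin{equation}\label{real}
\overline{x_\gamma(\xi)}=x_{-\gamma}(-1/\bar\xi).
\end{equation}

The free energy, and its relation to the contact potential found in \cite{AR}, are
\begin{equation}\label{F}
\cF=\frac R\pi\sum_an_a|Z_{\gamma_a}|\int d\theta\,\cosh\theta\,L_a,\qquad
e^\phi=\frac{R^2}{8\pi^2}K(X,\bar X)+\frac{\chi_{\rm CY}}{96\pi}-\frac{\cF}{16\pi^2},
\end{equation}
where $K=-2\Im(\bar X^\Lambda F_\Lambda)$. The Yang--Yang functional is
\begin{multline}\label{YY}
\frac1{8\pi^2}\sum_{a,b}n_an_b\iint d\theta\, d\theta'\,\varphi_{ab}(\theta-\theta')\rho_a(\theta)\rho_b(\theta')\\
+\frac1{2\pi}\sum_an_a\int d\theta\left[\rho_au_a-{\rm Li}_2\big(\sigma_ae^{-x_a^{\rm sf}-u_a}\big)\right],
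\end{multline}
with $\varphi_{ab}(\theta)=-\frac i2\langle\gamma_a,\gamma_b\rangle\coth\frac12(\theta+i\psi_a-i\psi_b)$. It is stationary at $\rho_a=L_a$, $u_a=x_a-x_a^{\rm sf}$, and we denote its critical value by $\cW$. By stationarity,
\begin{equation}\label{var}
\delta\cW=-\frac1{2\pi}\sum_an_a\int d\theta\,L_a\,\delta x_a^{\rm sf}.
\end{equation}

We shall also need the expansion of \eqref{TBA} at small $\xi$. It has the form $x_\gamma=RZ_\gamma/\xi+x_\gamma^{(0)}+\xi x_\gamma^{(1)}+o(\xi)$ with
\begin{equation}\label{exp}
\begin{aligned}
x^{(0)}_\gamma&=i\vt_\gamma+\langle\gamma,J\rangle,& J&=-\frac i{4\pi}\sum_an_aI_a\gamma_a,\quad I_a=\int d\theta\,L_a,\\
x^{(1)}_\gamma&=R\bar Z_\gamma-\frac i{2\pi}\langle\gamma,J'\rangle,& J'&=\sum_an_a\gamma_a\int_{\ell_a}\frac{d\xi}{\xi^2}L_a .
\end{aligned}
\end{equation}
Due to \eqref{real}, the vector $J$ is real and $\cF=\frac R\pi\Re Z_{J'}$.

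\subsection{The K\"ahler potential as a Yang--Yang functional}

Assume that $\Im F_{\Lambda\Sigma}$ is invertible, and define a real symmetric form on charges by
\begin{equation}\label{Hodge}
(\gamma,\gamma')+i\langle\gamma,\gamma'\rangle=(q-Fp)^T(\Im F)^{-1}(q'-\bar Fp').
\end{equation}
We use it to identify $\Gamma_{\mathbb R}$ with $\Gamma^*_{\mathbb R}$, to take gradients, and to write $\|J\|^2=(J,J)$. The formula for the K\"ahler potential in section 3.2 of \cite{AR} is then
\begin{equation}\label{KAR}
K_{\cal M}=K^{\rm sf}(X,w)+\frac{\cW}{8\pi^2}-\frac1{128\pi^4}\sum_{a,b}n_an_b(\gamma_a,\gamma_b)I_aI_b ,
\end{equation}
where $K^{\rm sf}=\frac{R^2}{8\pi^2}K+\frac18(w-\bar w)^T(\Im F)^{-1}(w-\bar w)$. The last term is the unexplained one. It equals $\|J\|^2/8\pi^2$.

The holomorphic coordinates $w_\Lambda$ describe the class of $x^{(0)}/2\pi i$ modulo the space $H^{1,0}$ spanned by the functions $\gamma\mapsto q_\Lambda-F_{\Lambda\Sigma}p^\Sigma$. By \eqref{Hodge}, $\omega=\langle\,\cdot\,,J\rangle-iJ$ lies in $H^{1,0}$. Thus
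\begin{equation}\label{v}
x^{(0)}=iv+\omega,\qquad v=\vt+J,\qquad \Im\omega=\vt-v .
\end{equation}
Writing $v_\gamma=q_\Lambda v^\Lambda-p^\Lambda\tilde v_\Lambda$, one has $2\pi w_\Lambda=\tilde v_\Lambda-F_{\Lambda\Sigma}v^\Sigma$. So the flat coordinate on the torus fibre is $v$ and not $\vt$. At large $R$ the map $\vt\mapsto v$ is $C^1$-close to the identity and can be inverted.

Now replace in \eqref{YY}
\begin{equation}\label{shift}
\vt\to v,\qquad \varphi_{ab}(\theta)\to\varphi_{ab}(\theta)+\tfrac12(\gamma_a,\gamma_b).
\end{equation}
The constant adds $-i(\gamma_a,J)$ to the equation for $x_a$, which turns $iv$ back into $i\vt$. The stationary $x_a$ and $L_a$ are therefore unchanged. At a stationary point the functional equals its dilogarithm term minus its kernel term, so the new critical value is $\cK=\cW+\|J\|^2$. Comparing with \eqref{KAR}, we obtain
\begin{equation}\label{exact}
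\boxed{\ K_{\cal M}=K^{\rm sf}(X,w)+\frac1{8\pi^2}\,\cK(R,v).\ }
\end{equation}
The entire instanton part of the K\"ahler potential, as a function of holomorphic coordinates, is the critical value of the Yang--Yang functional with the kernel \eqref{shift}.

Formula \eqref{var} applies to the shifted functional too. It gives $\nabla_v\cK=2J$ and $R\p_R\cK=-\cF$, that is
\begin{equation}\label{Leg}
\boxed{\ \vt=v-\tfrac12\nabla_v\cK,\qquad \cW=\cK-\|v-\vt\|^2,\qquad \cK=\int_R^\infty\frac{dR'}{R'}\,\cF(R',v).\ }
\end{equation}
In particular, $e^\phi=\frac{\chi_{\rm CY}}{96\pi}+\frac12R\p_RK_{\cal M}$ at fixed $X,w$. More importantly for us, solving TBA at given $\vt$ amounts to finding a critical point of $\cK(R,v)-\|v-\vt\|^2$ with respect to $v$.

\section{TBA at finite coupling}
\label{s:fin}

\subsection{The Hitchin system}

From now on $\Sigma$ is the curve $y^2=P(z)$, where $P$ is monic of degree $N=2g+1\ge3$ with simple zeros. We set $\Gamma=H_1(\Sigma,\mathbb Z)$, $\lambda=y\,dz$ and $Z_\gamma=\oint_\gamma\lambda$. The pairing is minus the intersection number, and $F_{\Lambda\Sigma}$ is the period matrix. The norm on $\Gamma^*_{\mathbb R}=H^1(\Sigma,\mathbb R)$ is then the positive Hodge norm, and $H^{1,0}$ consists of the holomorphic differentials. We put $\LL=2\pi H^1(\Sigma,\mathbb Z)$.

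Each saddle connection, i.e.\ each straight segment of the metric $|P||dz|^2$ between two zeros, gives two opposite charges with $n_a=1$ and $\sigma_a=-1$. We assume that parallel saddle connections have no common end point, which excludes the walls. This is the spectrum of the $(A_1,A_{2g})$ theory \cite{GMN2}.

Represent $v$ by a closed real form $\alpha_v$ which is linear in $v$, odd under $y\to-y$, and zero near the branch points and infinity. On the trivial rank two bundle over the plane consider
\begin{equation}
\Phi=\begin{pmatrix}0&P\\1&0\end{pmatrix},\qquad \bar\p_v=\bar\p+i\alpha_v^{0,1}\hat\Phi,\qquad \hat\Phi=\Phi/y .
\end{equation}
A column $(s_1,s_2)^T$ is holomorphic exactly when $f=s_1+ys_2$ is a holomorphic section of the degree zero line bundle $\cL_v$ on $\Sigma$ with unitary flat connection $d+i\alpha_v$. There is a unique hermitian metric $h$ with $\det h=1$, mutually bounded with $h_\infty={\rm diag}(|P|^{-1/2},|P|^{1/2})$ at infinity, whose Chern connection $D=d+A$ satisfies
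\begin{equation}\label{Hit}
[D_{\bar z},D_z]=R^2[\Phi,\Phi^\dagger].
\end{equation}
It is real-analytic in $(R,v)\in(0,\infty)\times\Gamma^*_{\mathbb R}$ (appendix \ref{a:harm}). So is the energy
\begin{equation}
\cE(R,v)=4R^2\int_{\mathbb C}d^2z\,\big(|\Phi|^2-2|P|\big)\ge0,\qquad |\Phi|^2=\tr\Phi\Phi^\dagger,
\end{equation}
where $d^2z$ is the Euclidean area element. The energy depends only on the class of $\cL_v$, so it is $\LL$-periodic. It is even in $v$, because conjugation by $\sigma_3$ reverses the signs of $v$ and $\Phi$.

Equation \eqref{Hit} says that $\nabla^\xi=D+R\xi^{-1}\Phi\,dz+R\xi\,\Phi^\dagger d\bar z$ is flat. In the frame of eigenvectors $e_\pm=(\pm y,1)^T/\sqrt{2y}$ we write
\begin{equation}\label{a01}
D=d+\begin{pmatrix}a_0&b\,dz\\c\,dz&-a_0\end{pmatrix},\qquad
a_1=\frac{bc}{2Ry}\,dz+\frac{R|\Phi|^2}{2y}\,d\bar z .
\end{equation}
Flatness gives $da_0=0$ and $\p_{\bar z}(bc)=R^2y\,\p_z(|\Phi|^2/y)$. Thus $a_0$ and $a_1$ are closed odd forms. The form $a_0=\frac12\tr(\hat\Phi A)$ is smooth at the branch points and has $(0,1)$ part $i\alpha_v^{0,1}$. Hence
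\begin{equation}\label{om}
a_0=i\alpha_v+\omega
\end{equation}
with $\omega$ holomorphic. It is also regular at infinity (appendix \ref{a:harm}).

Gaiotto, Moore and Neitzke \cite{GMN2} obtained the functions $e^{-x_\gamma(\xi)}$ as cross-ratios of decaying flat sections of $\nabla^\xi$. In appendix \ref{a:WKB} we go through their argument, keeping two subleading terms. For all $(R,v)$ the cross-ratios are piecewise meromorphic, have the jumps prescribed by \eqref{TBA}, satisfy the exponentiated condition \eqref{real}, and behave as
\begin{equation}\label{WKB}
x_\gamma=\oint_\gamma\left(R\lambda/\xi+a_0+\xi a_1\right)+o(\xi).
\end{equation}
For large $R$, uniformly in $v$, they are the weak coupling solution with $\vt=v+\Im\omega$. Comparison of \eqref{om} with \eqref{v} shows that $v$ and $\omega$ are the same as in section \ref{s:YY}.

\subsection{Free energy and analytic continuation}
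\label{s:cont}

We first derive a sum rule, in a form which also covers the degenerate curve $P=z^N$. Suppose that near a zero of $P$ of odd order $n$, placed at $z=0$, there is a holomorphic unimodular frame in which
\begin{equation}\label{normal}
\Phi=\begin{pmatrix}0&P/z^m\\z^m&0\end{pmatrix}.
\end{equation}
Take the eigenvectors $(\pm\eta,1)^T/\sqrt{2\eta}$ with $\eta=y/z^m$, and put $\nu=n-2m$. Then
\[
a_{0,z}^2+bc=\tfrac12\tr\Big(A_z+\frac{\eta'}{2\eta}\sigma_3\Big)^2=\frac{\nu^2}{16z^2}+O(|z|^{-1}).
\]
Assume that
\begin{equation}\label{reg}
a_{0,z}=O(|z|^{-1/2}).
\end{equation}
This is automatic at a simple zero, where $n=\nu=1$. The double pole then belongs to $bc$. Since $\int_0^z\lambda\simeq2zy/(n+2)$, the integral of $\big(\int_0^z\lambda\big)a_1$ over a small circle on $\Sigma$ tends to $i\pi\nu^2/(4R(n+2))$.

The closed form $a_1-R\bar\lambda$ decays exponentially at infinity by \eqref{E2}. Being odd, it is exact near the branch points and infinity. Cutting off its primitives there, we get a smooth compactly supported closed form $\beta$ with the same periods. Stokes' theorem gives
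\begin{equation}\label{sum}
\cE=2iR\int_\Sigma\lambda\wedge(a_1-R\bar\lambda)=2iR\int_\Sigma\lambda\wedge\beta+\sum_{\rm zeros}\frac{\pi\nu^2}{2(n+2)} .
\end{equation}
By \eqref{exp} and \eqref{WKB}, the periods of $\beta$ are $-\frac i{2\pi}\langle\gamma,J'\rangle$. The Riemann bilinear identity turns the term with $\beta$ into $\frac R\pi Z_{J'}$. Therefore
\begin{equation}\label{FE}
\boxed{\ \cF(R,v)=\cE(R,v)-\frac{\pi N}6 .\ }
\end{equation}
For $v=0$ this is the relation between area and free energy of \cite{AGM,AMSV}, and for compact curves a similar relation was pointed out in \cite{AMNP}.

Equation \eqref{FE} continues $\cF$ analytically to all $R>0$. The last formula in \eqref{Leg} then continues $\cK$. The identity $\Im\omega=-\frac12\nabla_v\cK$ holds for large $R$, hence everywhere. We can now say what we mean by TBA at finite coupling. A \emph{solution} with chemical potentials $\vt$ is a member of the family \eqref{WKB} with $\Im x^{(0)}=\vt$, that is, a vector $v$ such that
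\begin{equation}\label{master}
\vt=v-\tfrac12\nabla_v\cK(R,v).
\end{equation}
Its free energy is $\cF(R,v)$ and its Yang--Yang functional is $\cW=\cK-\|v-\vt\|^2$. A \emph{branch} is a continuous, piecewise $C^1$ family $v(R)$ of solutions with fixed $\vt$, defined for all small $R$.

This definition contains the usual one. Suppose that the weak coupling solution is continued in $R$ at fixed $\vt$, with $x^{(0)}$ and $x^{(1)}$ remaining analytic. Then \eqref{master} and \eqref{FE} persist, so the continuation is a branch. This is true also when zeros of $1+e^{-x_a}$ cross the rays and produce source terms in \eqref{TBA}, a possibility foreseen in \cite{GMN2}.

\subsection{Two inequalities}

Besides analyticity we shall need
\begin{equation}\label{ineq}
\cE(R,v)\le\cE(R,0),\qquad \p_R\big(\cE/R^2\big)\le0 .
\end{equation}
The first inequality is a version of the domination property of the Hitchin section \cite{DerT}. For a holomorphic section $s$, equation \eqref{Hit} implies
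\begin{equation}\label{subh}
\p_z\p_{\bar z}\log|s|^2\ge R^2\,\frac{|\Phi^\dagger s|^2-|\Phi s|^2}{|s|^2},
\end{equation}
with equality at points where $Ds=0$. Let $Q\ge|P|$ be the squared operator norm of $\Phi$, so that $|\Phi|^2=Q+|P|^2/Q$. At a given point $\Phi$ is off-diagonal in some orthonormal basis. Extend the basis vector with $|\Phi s|^2=Q$ to a holomorphic section with $Ds=0$ at that point. The function $\log|s\wedge\Phi s|^2-2\log|s|^2$ touches $\log Q$ from below, and $\p_z\p_{\bar z}$ of it equals $2R^2(Q-|P|^2/Q)$ there.

For $v=0$, uniqueness and the $\sigma_3$ symmetry give $h={\rm diag}(Q_0^{-1/2},Q_0^{1/2})$, where $\p_z\p_{\bar z}\log Q_0=2R^2(Q_0-|P|^2/Q_0)$. Hence $\log(Q/Q_0)$ cannot have a positive maximum. It vanishes at infinity by \eqref{E2}, so $|P|\le Q\le Q_0$. This proves the first inequality.

For the second, put $u=h^{-1}\p_Rh$, which is bounded (appendix \ref{a:harm}). Differentiation of \eqref{Hit} gives $\cD u=-2R[\Phi,\Phi^\dagger]$, where
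\begin{equation}\label{Boch}
\begin{gathered}
\cD u=-D_{\bar z}D_zu+R^2[\Phi,[\Phi^\dagger,u]],\\
\tfrac12\p_z\p_{\bar z}|u|^2=|D_zu|^2+R^2|[\Phi,u]|^2-\tr(u\,\cD u).
\end{gathered}
\end{equation}
Integrating the last identity against logarithmic cutoffs, one finds $\int\tr(u\,\cD u)\ge0$. Since $\p_R|\Phi|^2=\tr(u[\Phi,\Phi^\dagger])$, the claim follows.

\section{The strong coupling limit}
\label{s:strong}

\subsection{The limiting values}
\label{s:comp}

The numbers which will appear are
\begin{equation}\label{Fm}
\boxed{\ \cF_m=\frac{\pi(N-2m)^2}{2(N+2)}-\frac{\pi N}6,\qquad m=0,\dots,g.\ }
\end{equation}
They decrease with $m$. In terms of the central charge $c$ and the weights $h_{1,s}$ of the $(2,N+2)$ minimal model, $\cF_m=-\frac\pi6(2g+c-24h_{1,m+1})$. Up to a shift and normalization, these are the norms computed in \cite{FN} at the circle fixed points. The problem is to show that TBA reaches them, and to find which one it selects.

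Put $t=R^{2/(N+2)}$ and rescale $z\to z/t$. This sets $R=1$ in \eqref{Hit}, preserves $\cE$, and replaces $P$ by $t^NP(z/t)$, which tends to $z^N$. Take any sequence $(R_n,v_n)$ with $R_n\to0$. By \eqref{E1} the Higgs fields and curvatures are bounded on compact sets. By Uhlenbeck's theorem \cite{Uhl} and elliptic regularity, a subsequence converges smoothly on compact sets, up to unitary gauge transformations, to a solution with $\Phi^2=z^N$. Local holomorphic sections of the limit are limits of holomorphic sections, as one sees by solving a $\bar\p$ equation with a small right-hand side. The energies converge as well, because \eqref{E2} is uniform.

Let $m\le g$ be the order of vanishing of the limiting $\Phi$ at the origin. Choose a local holomorphic section $s$ with $s\wedge\Phi s=z^m$. In the frame $(s,\Phi s/z^m)$ the Higgs field has the form \eqref{normal}. The form $\lambda$ is now exact, so the term with $\beta$ drops out of \eqref{sum}. We conclude that
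\begin{equation}\label{crit}
\text{if the limit satisfies \eqref{reg}, then }\ \cF(R_n,v_n)\to\cF_m .
\end{equation}

\subsection{Fixed holomorphic coordinates}
\label{s:fixv}

Let $m(v)$ be the smallest $m\ge0$ such that $\cL_v(m\infty)$ has a non-zero section. It equals $g$ off the theta divisor, and it vanishes only for $v\in\LL$. We claim that
\begin{equation}\label{res1}
\boxed{\ \lim_{R\to0}\cF(R,v)=\cF_{m(v)}.\ }
\end{equation}
By \eqref{Leg}, this also gives $\cK=\cF_{m(v)}\log(1/R)+o(\log R)$.

We use Mumford's description of the Jacobian \cite{Mum}. The sections of $\cL_v$ with poles only at infinity have a basis $f_1,f_2$ over $\mathbb C[z]$, with pole orders $m=m(v)$ and $N-m$. This basis is a holomorphic frame, which we normalize to be unimodular, and in it
\[
\Phi=\begin{pmatrix}-V&W\\U&V\end{pmatrix}.
\]
Here $U$ and $W$ are monic of degrees $m$ and $N-m$, and $\deg V<m$. After the rescaling and a constant diagonal change of frame, the entries become $t^mU(z/t)$, $t^{N/2}V(z/t)$ and $t^{N-m}W(z/t)$. So $\Phi$ converges to \eqref{normal} with $P=z^N$. We have to show that $h$ stays bounded in this frame. Below $C$ denotes constants independent of $t$.

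Consider the eigenvectors $e'_\pm=(\pm y-V,U)^T/\sqrt{2yU}$ of the rescaled field. On $|z|\ge1$ they are orthonormal for $k={\rm diag}(|z|^{m-N/2},|z|^{N/2-m})$ up to an error which tends to zero uniformly. The function $\kappa=\log|e'_+|_h^2$ lives on the double cover of $|z|\ge1$. It is bounded for each $t$, and it is subharmonic by \eqref{subh}. By \eqref{E1}--\eqref{E2} its even part lies between $0$ and $C$.

Let $M$ be the maximum of $\kappa$ on $|z|=1$. Let $\hat\kappa$ be the bounded harmonic function whose boundary value is the odd part of $\kappa$. Then $|\hat\kappa|\le M$, and $\hat\kappa$ vanishes at infinity because it is odd. The maximum principle and the Schwarz lemma in the variable $z^{-1/2}$ give
\[
\kappa\le\hat\kappa+C\le\frac4\pi M|z|^{-1/2}+C .
\]
Thus $\log|f_j|_h^2\le\frac12M+C$ on $|z|=9$. By \eqref{subh} and \eqref{E1}, $\p_z\p_{\bar z}\log|f_j|^2_h\ge-C$ inside this circle, so the same bound holds in the whole disc. Evaluating it on $|z|=1$, we get $M\le\frac12M+C$.

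Hence $M$ is bounded. It follows that $h$ is uniformly bounded on $|z|\le1$ and uniformly comparable with $k$ on $|z|\ge1$. Along a subsequence, $f_1,f_2$ converge to a holomorphic frame of the limit. In this frame $\Phi$ is given by \eqref{normal}, and $h$ is mutually bounded with $k$ at infinity. Such a metric is unique (appendix \ref{a:harm}), so it is invariant under $\sigma_3$ and therefore diagonal. Then $a_0=0$, and \eqref{crit} proves \eqref{res1}.

\subsection{Fixed chemical potentials}

At fixed $\vt$ the point $v$ moves with $R$ and may approach the theta divisor, near which the convergence in \eqref{res1} cannot be uniform. Nevertheless, no new limiting values arise:
\begin{equation}\label{res2}
\boxed{\ \text{along every branch, for any }\vt,\quad \lim_{R\to0}\cF\in\{\cF_0,\dots,\cF_g\}.\ }
\end{equation}

First we bound $v-\vt$. By \eqref{ineq} and \eqref{res1} at $v=0$, the free energy is bounded for small $R$, uniformly in $v$. So $\cK=O(\log R)$. Along a branch $R\,d\cW/dR=-\cF$, because $v$ is a critical point, and so $\cW=O(\log R)$ too. Consequently
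\[
\|\Im\omega\|^2=\|v-\vt\|^2=\cK-\cW=O(\log R).
\]
A holomorphic differential is $q(z)dz/y$ with $\deg q<g$. In the rescaled coordinate it is therefore $O(t^{1/2}\|\Im\omega\|)$ on compact subsets of $\mathbb C^*$. Thus $\omega\to0$ there.

Now take a convergent sequence as in section \ref{s:comp}. Approximate the section $s$ on a disc $|z|\le\delta$ by holomorphic sections $s_n$. They correspond to sections $f_n$ of $\cL_{v_n}$ over the preimage of the disc, with values $f_{n,\pm}$ on the two sheets. Put
\[
G_n=\log|f_{n,+}/f_{n,-}|,\qquad U_n=s_n\wedge\Phi s_n\ \propto\ f_{n,+}f_{n,-}.
\]
Then $U_n\to z^m$. The function $G_n$ is real, odd, and harmonic away from the zeros of $U_n$.

The frame $(f_{n,\pm}/f_{n,\mp})^{1/2}e_\pm$ is the unimodular eigenframe in which the two components of $s_n$ are opposite. It is thus determined by $s_n$ and $\Phi$, and it converges to the eigenframe used after \eqref{normal}. By \eqref{om} and $(\bar\p+i\alpha_{v_n}^{0,1})f_n=0$, the diagonal entry of $D$ in this frame is
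\[
i\alpha_{v_n}+\omega+\tfrac12\,d\log(f_{n,+}/f_{n,-})=\omega+\p G_n .
\]
Since $\omega\to0$, the forms $\p G_n$ converge on $0<|z|\le\delta$ to the form $a_0$ of the limit. As $N$ is odd, the preimage of each circle is eventually connected, so oddness fixes the constant of integration. Hence $G_n$ converges to an odd harmonic function $G$ with $\p G=a_0$.

On the other hand, $\log|U_n|+G_n=\log|f_n|^2+{\rm const}$ is subharmonic on the whole preimage of the disc, and it is uniformly bounded on the boundary. The maximum principle and oddness give $|G_n|\le C-\log|U_n|$. In the limit,
\[
|G|\le C+m\log(1/|z|).
\]
So $G$ is a multiple of $\log|z|$ plus a function harmonic in $z^{1/2}$ at the origin. The logarithm is even and must be absent. This is the condition \eqref{reg}.

By \eqref{crit}, all accumulation points of $\cF$ are among the $\cF_m$. Along a branch $\cF$ is bounded and continuous, so its accumulation points form a connected set. This proves \eqref{res2}.

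All the values are attained. Since $\cK$ is even and periodic, its gradient vanishes on $\frac12\LL$. For such $\vt$ the weak coupling solution continues to all $R$ as $v=\vt$. The half-periods correspond to subsets of at most $g$ zeros of $P$, and $m(v)$ is the size of the subset \cite{Mum}. Thus exactly $\binom Nm$ of the $2^{2g}$ half-periods lead to $\cF_m$.

\subsection{Screening of the chemical potentials}

It remains to construct solutions for general $\vt$. Consider
\[
\Delta(R,v)=\cK(R,0)-\cK(R,v)=\int_R^\infty\frac{dR'}{R'}\big(\cE(R',0)-\cE(R',v)\big).
\]
By \eqref{ineq} the integrand is non-negative. The function $\Delta$ vanishes on $\LL$. For $v\notin\LL$ it increases to infinity as $R\to0$, by \eqref{res1}. By Dini's theorem this divergence is uniform outside any periodic neighbourhood of $\LL$.

Fix $\vt$, a point $l\in\LL$, and a closed ball around $l$ containing no other lattice point. Let $v_R$ minimize $\Delta+\|v-\vt\|^2$ on the ball. The minimum does not exceed $\|l-\vt\|^2$, so $v_R\to l$. For small $R$ the point $v_R$ is therefore interior and solves \eqref{master}. Moreover,
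\[
0\le\Delta(R,v_R)\le\|l-\vt\|^2-\|v_R-\vt\|^2\to0 .
\]
For any $\tau>0$ the two inequalities \eqref{ineq} give
\[
\Delta(R,v_R)\ge\int_R^{e^\tau R}\frac{dR'}{R'}\big(\cE(R',0)-e^{2\tau}\cE(R,v_R)\big).
\]
Letting $R\to0$ and then $\tau\to0$, and using $\cE(R,v_R)\le\cE(R,0)$, we find that $\cE(R,v_R)$ has the same limit as $\cE(R,0)$. Thus each $l\in\LL$ gives solutions with
\begin{equation}\label{wind}
\cF\to\cF_0,\qquad \cW-\cK(R,0)\to-\|\vt-l\|^2 .
\end{equation}
Different $l$ give different points of the Jacobian, since the periodic function $\nabla_v\cK=2(v-\vt)$ takes different values on them. So, for every $\vt$, the number of solutions tends to infinity as $R\to0$.

Among all solutions there is a distinguished one,
\begin{equation}
\cW_*(R,\vt)=\max_v\big[\cK(R,v)-\|v-\vt\|^2\big].
\end{equation}
It exists for all $R$ and $\vt$. At large $R$ it is the weak coupling solution, which is then the only one. At small $R$ the argument above places every maximizer in the ball around a lattice point nearest to $\vt$. Denoting the free energy of any maximizer by $\cF_*$, we obtain for all $\vt$
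\begin{equation}\label{res3}
\boxed{\ \cF_*\to\frac\pi3\,\frac{N(N-1)}{N+2},\qquad \cW_*(R,\vt)-\cW_*(R,0)\to-\min_{l\in\LL}\|\vt-l\|^2 .\ }
\end{equation}

The limit of the free energy is the value known for $\vt=0$. The reason is that the total charge $J=v-\vt$ tends to $l-\vt$ and cancels the chemical potentials. This differs from a mutually local system, where $x=x^{\rm sf}$ and the limit is a non-constant function of $\vt$. It also differs from the limit at fixed generic $v$, which gives the smallest value $\cF_g$ and not the largest one.

Finally, take a half-period $\vt\notin\LL$. Since $\Delta(R,\vt)\to\infty$, the continued weak coupling solution $v=\vt$ ceases to be the maximizer below some positive radius. The maximizers then come in pairs $v$, $2\vt-v$, so the reflection symmetry is spontaneously broken.

\section{Discussion}
\label{s:disc}

We have shown that the K\"ahler potential is exactly a Yang--Yang functional, and that the ordinary Yang--Yang functional is its Legendre transform \eqref{Leg}. For the theories $(A_1,A_{2g})$ this settles the first of the two strong coupling problems raised in \cite{AR}, the one caused by non-decaying kernels and arbitrary chemical potentials. The multiplicity of solutions does not signal a singularity of the K\"ahler potential, which is analytic in $v$ for all $R$. It means that the Wilson lines $\vt$ stop being good coordinates on the torus fibre.

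Several questions remain. We have not shown that the family \eqref{WKB} contains every solution of the underlying Riemann--Hilbert problem, nor have we located the source terms. For generic $\vt$ we do not know whether the weak coupling solution reaches $R=0$ without meeting a fold. If it does, \eqref{res2} applies, but it need not be the maximizer in \eqref{res3}.

The odd degree of $P$ was used in an essential way. For even degree there is a flavour Wilson line, which we do not expect to be screened. For higher rank the results of \cite{FN} suggest that $W$-algebra minimal models take the place of the Virasoro ones. The second problem of \cite{AR}, the resummation over the infinite spectrum of a compact Calabi--Yau, is not addressed here.

\appendix

\section{Harmonic metrics}
\label{a:harm}

\subsection{Estimates, existence and uniqueness}

We use two local estimates, valid for any solution of \eqref{Hit} (\cite{Sim} and section 2 of \cite{Moc16}). First, if $R^2|P|\le B$ on a disc of radius $2r$, then on the concentric disc of radius $r$
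\begin{equation}\label{E1}
R|\Phi|\le C(B,r).
\end{equation}
Second, write $|\Phi|^2=2|P|\cosh\chi$ with $\chi\ge0$, and let $d$ be the distance to the zeros of $P$ in the metric $R^2|P||dz|^2$. In this metric, for $d\ge1$,
\begin{equation}\label{E2}
\chi+|D\hat\Phi|\le Ce^{-\varepsilon d},
\end{equation}
with universal constants. Note that any unimodular eigenframe satisfies $|e_+||e_-|=\cosh(\chi/2)$ and $|h(e_+,e_-)|=\sinh(\chi/2)$.

Growth with respect to $h_\infty$ defines a good filtered Higgs bundle of degree zero. It has no invariant line subbundle, because $P$ is not a square, and so it is stable. A stable good filtered Higgs bundle of degree zero has a harmonic metric adapted to the filtration \cite{BB,Moc11}. In our case this means $\log|e_\pm|_h\le o(\log|z|)$. These functions are subharmonic by \eqref{subh}, hence bounded above near infinity. As $\det h=1$, the metrics $h$ and $h_\infty$ are mutually bounded.

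If $h_1,h_2$ are mutually bounded solutions with unit determinant, then $\tr(h_1^{-1}h_2)$ is a bounded subharmonic function on the plane, and so it is constant. Then $h_1^{-1}h_2$ is holomorphic and commutes with $\Phi$ \cite{Sim}. Its eigenspaces are invariant subbundles, so $h_1=h_2$. The same argument applies when $P=z^N$.

\subsection{Analytic dependence on parameters}

We use H\"older norms and the Laplacian $\triangle$ of the metric $(1+|z|^2)^{N/2}|dz|^2$. This metric has bounded geometry, and $\Phi\,dz$ is bounded in it together with its derivatives. Extend $h_\infty$ smoothly to the plane with unit determinant and write $h=h_\infty e^S$. At large $|z|$ decompose $S=S_0\hat\Phi+S_\perp$, with $S_\perp$ off-diagonal in the frame $e_\pm$. Define the Banach spaces
\[
\mathcal Y=e^{-|z|}C^{0,1/2},\qquad
\mathcal X=\{S\in C^{2,1/2}:\ S_\perp\in e^{-|z|}C^{2,1/2},\ \triangle S_0\in\mathcal Y\}.
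\]
At large $|z|$, equation \eqref{Hit} consists of $\triangle S_0$ and of terms containing $S_\perp$ or its derivatives. Thus, after conjugation by $e^{S/2}$, it defines a real-analytic map of $(S,R,v)$ from $\mathcal X\times(0,\infty)\times\Gamma^*_{\mathbb R}$ to $\mathcal Y$.

The solution belongs to $\mathcal X$. Indeed, $S$ is bounded, and interior estimates bound its derivatives. By \eqref{E2}, $S_\perp$ decays faster than any exponential of $|z|$. Interpolation gives the same for its derivatives, and the equation gives it for $\triangle S_0$. It follows that $a_0=\p S_0$ up to exponentially small terms, and that $\p_zS_0=O(1/|z|)$. So $\omega$ has at most a simple pole at infinity, and being odd it has none.

Up to isomorphisms of $\mathcal X$ and $\mathcal Y$, the derivative of our map at a solution is the operator $\cD$ of \eqref{Boch}, divided by the conformal factor. If $u$ is bounded and $\cD u=0$, then $|u|^2$ is subharmonic and hence constant. Then $u$ is parallel and commutes with $\Phi$, so $u=0$.

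To solve $\cD u=r$ with $r\in\mathcal Y$, we solve the Dirichlet problems on the discs $|z|\le n$, where $\cD$ is positive. The solutions obey $\triangle|u_n|\ge-C|r|$. Comparison with a bounded radial function gives $\sup|u_n|\le\sup_{|z|\le1}|u_n|+C$. If these suprema were unbounded, normalizing and passing to the limit would give a non-zero bounded element of the kernel. So a subsequence converges to a bounded solution $u$.

At large $|z|$ its off-diagonal part satisfies $\triangle|u_\perp|\ge\varepsilon|u_\perp|-Ce^{-|z|}$, whence $u_\perp=O(e^{-|z|})$. Schauder estimates and the diagonal part of the equation then give $u\in\mathcal X$. Thus the derivative is invertible. The analytic implicit function theorem, together with uniqueness, shows that $S\in\mathcal X$ is real-analytic in $(R,v)$. So are $\cE$ and the periods of $\omega$.

\section{Cross-ratios and the integral equations}
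\label{a:WKB}

We need the following facts \cite{GMN2,BS}. Let $\psi$ differ from the phases of the saddle connections. The trajectories $\lambda\in e^{i\psi}\mathbb R$ fill $N-1$ strips and $N+2$ half-planes. One trajectory from each region gives a triangulation of the $(N+2)$-gon of asymptotic directions, with one zero of $P$ in each triangle. The saddle connections crossing the strips $E$ lift to a basis $\gamma_E$ of $\Gamma$, oriented by $\Im(e^{-i\psi}Z_{\gamma_E})>0$. When $\psi$ increases through $\arg Z_{\gamma_E}$, the edge $E$ flips and the basis changes by
\[
\gamma_E\to-\gamma_E,\qquad \gamma_{E'}\to\gamma_{E'}+\max(0,\langle\gamma_{E'},\gamma_E\rangle)\,\gamma_E .
\]

To each vertex $j$ one attaches the flat section $s_j$ of $\nabla^\xi$ which decays there, and we put $(jk)=s_j\wedge s_k$. For a quadrilateral with vertices $1,2,3,4$ in counterclockwise order and diagonal $E=13$, define
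\[
e^{-x_{\gamma_E}}=\frac{(12)(34)}{(23)(14)},
\]
and extend multiplicatively to $\Gamma$. In each sector between neighbouring rays $\ell_a$ we use the triangulation of its bisector $\psi$. With our orientation $\langle\gamma_{12},\gamma_{13}\rangle=-1$ and $\langle\gamma_{23},\gamma_{13}\rangle=1$. The identity $(13)(24)=(12)(34)+(14)(23)$ then shows that $x_\gamma$ jumps by $\langle\gamma,\gamma_b\rangle\log(1+e^{-x_b})$ when $\xi$ crosses $\ell_b$ counterclockwise. This is the jump of \eqref{TBA}. The exponentiated relation \eqref{real} holds because $h$ identifies $\nabla^{-1/\bar\xi}$ with the conjugate dual of $\nabla^\xi$.

To estimate $(jk)$, parametrize the edge by $\lambda=e^{i\psi}d\tau$ and rescale $e_\pm$ to have equal lengths. By \eqref{E2}, the quantities $\Re a_0$, $b$, $c$ and $\Phi^\dagger-\bar y\hat\Phi$, pulled back to the edge, decay exponentially in $|\tau|$. For large $R$ they are $O(e^{-\varepsilon R(1+|\tau|)})$. Let $|\xi|\le1$ lie in the closed sector, whose angle is less than $\pi$. Up to these terms, the diagonal entry $\mu$ of $\nabla^\xi_\tau$ has real part at least $\varepsilon R/|\xi|$.

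Iterating the Volterra equation for the decaying solution gives $(jk)$ as $\pm e^{\int\mu}$ times a series of ordered integrals starting with $1$. Each successive term contains one more pair of off-diagonal entries, joined by the factor $\exp(-2\int_\tau^{\tau'}\mu)$. Such a pair contributes $O(|\xi|)$, and $O(|\xi|e^{-\varepsilon R})$ for large $R$. By dominated convergence the first correction is $\xi\int bc\,dz/(2Ry)+o(\xi)$. Therefore
\[
(jk)=\pm\exp\Big(\int_j^k(R\lambda/\xi+a_0+\xi a_1)+r\Big),
\]
where $r=o(\xi)$, and $r=O(e^{-\varepsilon R})$ uniformly for large $R$. The divergences at the ends are absorbed into the normalization of $s_j,s_k$. This normalization does not depend on the edge, since the integrand is closed and edges with a common vertex remain at bounded distance near it.

In the cross-ratio the four paths combine into $-\gamma_E$. No sign appears: the cross-ratio is the quotient of $(12)(31)/(23)$ by $(13)(41)/(34)$, and continuation of $e_\pm$ around a zero shows that each of these is $-i$ times the exponential. This proves \eqref{WKB}.

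For large $R$ and $|\xi|\le1$ we have obtained
\[
x_\gamma=RZ_\gamma/\xi+\oint_\gamma a_0+R\xi\bar Z_\gamma+O(e^{-\varepsilon R}).
\]
The reality condition on $|\xi|=1$ forces $\Re\oint_\gamma a_0=O(e^{-\varepsilon R})$, and it extends the estimate to $|\xi|\ge1$. Hence $x-x^{\rm sf}$ is uniformly small if we take $\vt=\Im\oint a_0$. The difference of the two sides of \eqref{TBA} is then bounded and has no jumps, so it is constant. The constant is imaginary by \eqref{real}, and it is real by the limit $\xi\to0$. So it vanishes, and $x_\gamma$ is the weak coupling solution.

\section{Example: two charges}
\label{a:ex}

For a rigid Calabi--Yau, appendix B of \cite{AR} proposes a truncation to the charges $\pm(1,0)$ and $\pm(0,1)$, with central charges $\pm1$ and $\pm\tau$, $\Im\tau>0$. With unit multiplicities this is the system of a cubic $P$ in the chamber with two saddle connections, and every such $\tau$ is realized by a cubic \cite{BS}. The signs $\sigma_a$ are absorbed by setting $\vt_a=2\pi\Theta_a+\pi$ for the two basic charges. The quantities $\cF$ and $\cW$ at given $\vt$ depend only on the integral equations, so our results apply, with the norm taken from the cubic.

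Here $\cF_0=2\pi/5$ and $\cF_1=-2\pi/5$. Along every branch the contact potential \eqref{F} therefore tends to one of the values
\[
e^\phi=\frac{\chi_{\rm CY}}{96\pi}\mp\frac1{40\pi},
\]
and the maximizer gives the upper sign for all Wilson lines. For $\tau=i$ the curve is a square torus, and \eqref{res3} reads
\[
\cW_*(R,\vt)-\cW_*(R,0)\to-\vt_1^2-\vt_2^2,\qquad |\vt_a|\le\pi .
\]

For $\tau=i$ these results can be compared with the usual plateau reasoning. The comparison is heuristic and was not used above. At $\vt=(0,0)$ and $\vt=(\pi,\pi)$ the system reduces to
\[
\epsilon=2R\cosh\theta-\frac1{2\pi\cosh}*\log(1\pm e^{-\epsilon}).
\]
The plateau value $Y=e^{-\epsilon}$ solves $Y^2=1\pm Y$. The dilogarithm formula gives $\cF=\pm\frac4\pi\mathrm L\big(\frac{\sqrt5-1}2\big)=\pm\frac{2\pi}5$, where $\mathrm L$ is the Rogers dilogarithm. This agrees with \eqref{res1} for $m=0$ and $m=1$.

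To see the screening, linearize around $\vt=0$. The combination $u=\delta x_1+i\delta x_2$ obeys
\[
u=i(\vt_1+i\vt_2)-\frac1{2\pi}\tanh*\,\frac{u}{1+e^{\epsilon}} .
\]
On the plateau this has a mode $e^{-\theta/5}$, which is concentrated at the left edge. To the right of that edge $\tanh$ can be replaced by $1$ and $u$ is negligible. Hence $\delta I_a=-2\pi i\vt_a$, that is $J=-\vt$, as found in section \ref{s:strong}. The non-decaying kernel, which obstructs the standard computation, is what allows the edges of the plateau to cancel the chemical potentials.

\end{document}
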